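\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MAINTHM}{Theorem}
\renewcommand{\theMAINTHM}{\Alph{MAINTHM}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\fr}{fr}

\title{Universality and Rigidity on the Boundary of Outer Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

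\begin{abstract}
The lamination dual to an arational $\R$-tree in the boundary of Outer space is a dynamical system. We show that the ergodic systems arising in this way are exactly those of finite rank; in particular, some are mixing. In contrast, the homeomorphism type of the lamination of a nongeometric arational tree determines both the free group and the equivalence class of the tree. Finally, if the suspension of a minimal Cantor system has the shape of a finite graph, then it becomes an arational lamination once finitely many orbits are identified.
\end{abstract}

\maketitle

\section*{Introduction}

The leaves of a filling geodesic lamination on a hyperbolic surface form a dynamical system, which can be studied on a transversal as an interval exchange. Such systems need not be uniquely ergodic, but they are quite restricted. The topology of the surface bounds the number of their ergodic measures, and Katok \cite{Kat} proved that an interval exchange is never mixing.

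For the free group $F_n$, the role of filling laminations is played by the \textbf{arational} trees. These are the trees in the boundary of Outer space $CV_n$ on which all proper free factors act freely and discretely. Their equivalence classes form the boundary of the free factor complex \cite{BR,Ham}. An arational tree $T$ either comes from a surface or is free, and in the second case it is called \textbf{nongeometric} \cite{Rey}. It has a canonical minimal lamination $\Lambda(T)$, whose invariant measures are currents dual to $T$. Coulbois--Hilion \cite{CH2} and Namazi--Pettet--Reynolds \cite{NPR} gave linear bounds for the number of ergodic dual currents, and Bestvina--Field--Kwak \cite{BFK} showed that the maximal number lies between $2n-6$ and $2n-1$.

These results count the ergodic currents. In this paper we determine which dynamical systems they are. A basis of $F_n$ turns leaves into bi-infinite words. It turns an ergodic current into an ergodic measure for the shift, well defined up to inverting the words, and we call the resulting transformation a \textbf{system} of the current. Recall that a transformation has rank at most $r$ if it is approximated arbitrarily well by $r$ Rokhlin towers.

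\begin{MAINTHM}[Universality]\label{thm:A}
Fix a basis of $F_n$.
\begin{enumerate}
\item The system of a nonatomic ergodic current dual to an arational $F_n$-tree has rank at most $6n-6$.
\item Let $Y_1,\dots,Y_k$ be ergodic invertible transformations of nonatomic Lebesgue spaces whose ranks have sum $r<\infty$. If $n\ge 2r+4$, there is a nongeometric arational $F_n$-tree with exactly $k$ projective classes of ergodic dual currents, and these have systems isomorphic to $Y_1,\dots,Y_k$.
\end{enumerate}
\end{MAINTHM}

Thus, as $n$ varies, finite rank is the only restriction on an ergodic dual current, and the isomorphism types of the different currents of one tree are unrelated. For $n\ge6$ every rank one transformation occurs on a uniquely ergodic tree. This includes Ornstein's mixing transformations \cite{Orn}, so Katok's theorem fails on the boundary of Outer space. It also includes all ergodic translations of infinite compact metrizable abelian groups \cite{dJ}, such as odometers and translations of tori of any dimension.

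A change of basis reparametrizes the leaves and may change the isomorphism type of a system. What does not change is the compact one-dimensional space $M(T)$ formed by the leaves of $\Lambda(T)$. Here we find the opposite behavior.

\begin{MAINTHM}[Rigidity]\label{thm:B}
Let $T$ and $T'$ be nongeometric arational trees for $F_n$ and $F_m$. For every homeomorphism $h:M(T)\to M(T')$ there is an isomorphism $\phi:F_n\to F_m$ such that $h$ takes each leaf $\ell$ to $\phi(\ell)$. In particular, $M(T)$ and $M(T')$ are homeomorphic if and only if $n=m$ and the two trees lie in the same $\Out(F_n)$-orbit in the boundary of the free factor complex.
\end{MAINTHM}

So these orbits can be regarded as homeomorphism types of continua. Our last result shows that arational trees are also forced by a purely topological hypothesis, in which no group or tree appears.

\begin{MAINTHM}[Uniformization]\label{thm:C}
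Let $M$ be the suspension of a minimal homeomorphism of a Cantor set $X$. Assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item $M$ is homeomorphic to an inverse limit of finite graphs under homotopy equivalences.
\item $X$ is a subshift, and for every $N$ the free group on its alphabet has a basis of positive words of length at least $N$ such that every point of $X$ is a concatenation of these words.
\end{enumerate}
Then there are an arational tree $T$ and a continuous finite-to-one surjection $M\to M(T)$ which is injective on each orbit, and injective outside a finite union of orbits. If no two distinct orbits of $M$ are asymptotic in both time directions, this map is a homeomorphism.
\end{MAINTHM}

Condition (b) holds for the Arnoux--Rauzy subshifts, and for all infinite minimal dendric subshifts by the return theorem of \cite{BDD}.

For $n=2$ all arational trees come from the punctured torus, and their nonatomic systems are irrational rotations. We do not decide whether mixing occurs for $n=3,4,5$. We make no claim that the constants in Theorem~\ref{thm:A} are optimal, and we do not improve the count of \cite{BFK}. The hypothesis of nongeometricity in Theorem~\ref{thm:B} is needed, since moving the puncture of a surface to another complementary region does not change $M(T)$.

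Part (1) of Theorem~\ref{thm:A} is the easy direction. It follows from unfolding the lamination, much as in \cite{CH2,NPR}. For part (2) we borrow two ideas from \cite{BFK}: the construction is a game between Alice and Bob, and free factors are dealt with one at a time. In our game Bob controls words rather than matrices, and he uses them to copy the given Rokhlin towers. Such codings are familiar in ergodic theory; see \cite{Fer,AFP}. The difficulty is that the words must form a basis at every stage and must lead to an arational tree. We arrange the moves in two alternating blocks, as in Penner's construction \cite{Pen}, so that the inverse automorphisms are positive for a second orientation. Alice can then force arationality whatever Bob writes.

The closest precedents for Theorem~\ref{thm:B} are the classifications of Denjoy continua \cite{BW} and of substitution tiling spaces \cite{BD}. Like Barge--Diamond \cite{BD} we use asymptotic leaves, but we have no self-similarity. Instead we show that the free group is recovered by killing the closed chains of asymptotic leaves. Shape theory was applied to tiling spaces in \cite{ClH}. The main ingredient of Theorem~\ref{thm:C} is a combinatorial characterization of the laminations $\Lambda(T)$, Theorem~\ref{thm:criterion}.

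Section~\ref{sec:prelim} collects background and introduces unfoldings. Sections~\ref{sec:realization} and \ref{sec:arational} give the strategies of Bob and Alice, which prove Theorem~\ref{thm:A}(2), and Section~\ref{sec:upper} proves Theorem~\ref{thm:A}(1). Theorems~\ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:rigidity} and \ref{sec:uniformization}.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\subsection{Laminations, currents and rank}

Write $F=F_n$ with $n\ge2$. Marked graphs are finite and connected, have edges of length $1$, and have no vertices of valence $1$. The vertices of valence at least $3$ cut such a graph into at most $3n-3$ \textbf{natural edges}. A map of graphs is \textbf{simplicial} if it takes edges to edges. By Stallings \cite{Sta}, a simplicial homotopy equivalence from a finite graph to a marked graph is a composition of folds, each identifying two edges.

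A \textbf{lamination} $L$ is a nonempty closed $F$-invariant set of unordered pairs of distinct points of $\partial F$. Given a marked graph $G$, we view its leaves as lines in the universal cover $\wt G$, or as reduced paths in $G$. A finitely generated subgroup $H$ \textbf{carries} a leaf if both endpoints lie in $\partial H$. We call $L$ \textbf{minimal} if it has no proper sublamination, \textbf{filling} if no proper free factor carries a leaf, and \textbf{oriented} if its leaves are oriented continuously and equivariantly. A filling lamination crosses every edge of $G$, and by compactness its leaf segments in a proper subgraph have bounded length. We say that $g_i\in F$ \textbf{accumulate on} $L$ if each finite leaf segment lies in a translate of the axis of $g_i$ for all large $i$.

The space of the lamination is
\[
M(L)=\{(\ell,p): \ell\in L,\ p\in\ell\subset\wt G\}/F .
\]
Subdividing $G$ or collapsing a forest only reparametrizes the leaves. Hence $M(L)$ is independent of $G$, up to a homeomorphism preserving each leaf.

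Given a basis $\cA$, let $\Sigma(L)\subset(\cA^{\pm1})^\Z$ be the subshift of words read along leaves. Currents supported on $L$ correspond to finite measures on $\Sigma(L)$ invariant under the shift and under inversion of words. Up to scale, an ergodic current is the sum of an ergodic probability measure and its image under inversion. The shift with either of these two measures is a system of the current.

A \textbf{tower} of height $h$ for a transformation $S$ is a family of disjoint sets $E,SE,\dots,S^{h-1}E$, called its levels. The transformation has \textbf{rank} at most $r$ if there is a sequence of families of at most $r$ disjoint towers such that every measurable set is a limit in measure of unions of their levels; see \cite{Fer}.

\subsection{Trees in the boundary of Outer space}

For a very small tree $T$ we write $\|g\|_T$ for translation length and $\ov T$ for the metric completion. The \textbf{dual lamination} $L(T)$ consists of the limits of axes of elements $g_i$ with $\|g_i\|_T\to0$. Kapovich--Lustig \cite{KL1,KL2} showed that translation length extends to a continuous pairing $\langle T,\mu\rangle$ of trees and currents, and that $\langle T,\mu\rangle=0$ exactly when $\mu$ is supported on $L(T)$. In this case $\mu$ is \textbf{dual} to $T$. Two arational trees are \textbf{equivalent} if they have the same dual lamination.

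\begin{lemma}[{\cite{Rey,CHR}, \cite[Proposition 4.2, Corollary 4.3, Theorem 4.4]{BR}}]\label{lem:arational}
An arational tree $T$ has dense orbits, and $L(T)$ is the union of an uncountable minimal filling lamination $\Lambda(T)$ and countably many other leaves. If $\Lambda(T)\subset L(U)$ for a very small tree $U$, then $L(U)=L(T)$. A nonzero current dual to $T$ which is a projective limit of primitive conjugacy classes has support $\Lambda(T)$.
\end{lemma}

We put $M(T)=M(\Lambda(T))$. By Levitt \cite{Lev}, a very small tree without dense orbits has an equivariant $1$-Lipschitz map onto a nontrivial very small simplicial tree. In a very small tree that is not simplicial, some finitely generated subgroup acts with dense orbits on a nondegenerate subtree.

\begin{lemma}\label{lem:dense}
Let $T$ be a very small tree with dense orbits.
\begin{enumerate}[label=(\roman*)]
\item \textup{\cite{GL,LL}} Arc stabilizers are trivial, point stabilizers are finitely generated, and only finitely many orbits of points have nontrivial stabilizer.
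\item \textup{\cite{LL,CHL}} There is an equivariant map $Q:\partial F\to\ov T\cup\partial T$ such that $L(T)$ consists of the pairs with the same image. The common image $Q(\ell)$ of the endpoints of a leaf lies in $\ov T$, and $Q:L(T)\to\ov T$ is continuous for the metric topology.
\item \textup{\cite{LL,CHL}} Let $f:\wt G\to\ov T$ be equivariant and linear on edges, and let $\vol(f)$ be the sum over the edges of $G$ of the lengths of their images. For $\ell\in L(T)$, the set $f(\ell)$ lies within $C\vol(f)$ of $Q(\ell)$, where $C$ depends only on $n$.
\item \textup{\cite[Theorem 5.3]{CH1}} For $x\in\ov T$, the set $Q^{-1}(x)\setminus\partial\Stab(x)$ is a finite union of $\Stab(x)$-orbits.
\end{enumerate}
\end{lemma}

Given a basis $x_1,\dots,x_n$, call the elements $x_i$ and $x_ix_j$, $i<j$, its \textbf{test elements}. By Serre's lemma, one of them is hyperbolic in any tree with no global fixed point. Applying this to one-edge collapses, we see that their axes cover the quotient of any minimal simplicial tree.

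\begin{lemma}\label{lem:short}
Let $T$ be very small with dense orbits, and let $\eps>0$. There is a primitive element $g$ with $0<\|g\|_T<\eps$. If $a$ is primitive and elliptic in $T$, then $g$ can be chosen so that $\{a,g\}$ is part of a basis.
\end{lemma}

\begin{proof}
By \cite{LL} there are bases that move some point of $T$ arbitrarily little. Let $g$ be a hyperbolic test element of such a basis.

For the second statement it suffices to find such bases containing $a$. By Horbez \cite[Theorem 5.3]{Hor}, since $T$ has trivial arc stabilizers, it is a limit of simplicial trees $S_i$ admitting equivariant $1$-Lipschitz maps to $T$, where $S_i$ has trivial edge stabilizers and its nontrivial vertex stabilizers are the conjugates of $\langle a\rangle$. The test elements of the first paragraph show that the volume of $S_i/F$ tends to $0$. A maximal tree in $S_i/F$ now gives the required basis.
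\end{proof}

\subsection{Unfoldings}\label{ssec:unfoldings}

Fix a marked graph $G_0$.

\begin{definition}
An \textbf{unfolding} of a lamination $L$ is a marked graph $G$ with a simplicial map $G\to G_0$ which respects the markings and takes every leaf of $L$ to a reduced path. Its \textbf{size} is the number of edges crossed by $L$. We call $L$ \textbf{unfoldable} if it has unfoldings of arbitrarily large size, and \textbf{pinched} if it has unfoldings of arbitrarily large size and bounded girth.
\end{definition}

In an unfolding, each leaf in $\wt G$ maps bijectively onto the line with the same endpoints in $\wt G_0$. So a parametrized leaf in $G_0$ has a unique lift to $G$, and $\langle G,\mu\rangle=\langle G_0,\mu\rangle$ for every current $\mu$ on $L$. A minimal unfoldable lamination has no periodic leaf, since a periodic leaf crosses boundedly many edges of any unfolding.

\begin{lemma}\label{lem:limit}
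Let $G_k$ be unfoldings of a minimal lamination $L$ whose sizes tend to infinity, and suppose that they converge in $\ov{CV_n}$ to $U$. Then $L\subset L(U)$, and a conjugacy class whose length in $G_k$ stays bounded is elliptic in $U$.
\end{lemma}

\begin{proof}
Say $G_k/\lambda_k\to U$. The test elements of a fixed basis cover $G_k$, so $\lambda_k\to\infty$. This gives the second assertion. There is a current $\mu$ with support $L$, and $\langle U,\mu\rangle=\lim\langle G_0,\mu\rangle/\lambda_k=0$.
\end{proof}

The next argument is a variant of the folding proof of Whitehead's lemma \cite{HW}.

\begin{lemma}\label{lem:primitive}
Let $L$ be filling, and suppose that primitive elements $g_i$ accumulate on $L$. Then $L$ is unfoldable. If for some fixed $a$ each $\{a,g_i\}$ is part of a basis, then $L$ is pinched.
\end{lemma}

\begin{proof}
Complete $\{g_i\}$, or $\{a,g_i\}$, to a basis. Take a circle immersed in $G_0$ for each basis element, and join the circles to a base point by arcs to get a simplicial homotopy equivalence to $G_0$. Factor it into folds. At each stage, let $\Delta$ be the image of the circle of $g_i$, together with that of $a$ in the second case. A fold lowers the number of edges of $\Delta$ by at most one. The length of $g_i$ tends to infinity because $L$ is filling. So for any $V$ exceeding the number of edges of $G_0$ and all large $i$, some $\Delta$ has exactly $V$ edges.

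Along a subsequence this map $\Delta\to G_0$ is independent of $i$, and then all leaves of $L$ lift to $\Delta$. The components of $\Delta$ represent a free factor system, so one of them represents $F$. As $\Delta$ is a union of immersed circles, it has no other component and no vertex of valence $1$. Thus it is an unfolding of size $V$. In the second case its girth is at most the length of $a$ in $G_0$.
\end{proof}

\begin{proposition}\label{prop:unfold}
If $T$ is arational, then $\Lambda(T)$ is unfoldable and not pinched.
\end{proposition}

\begin{proof}
Take primitive $g_i$ with $\|g_i\|_T\to0$. A subsequence converges projectively to a current dual to $T$, and so accumulates on $\Lambda(T)$ by Lemma~\ref{lem:arational}. Hence $\Lambda(T)$ is unfoldable. If it were pinched, a fixed primitive class would have bounded length in a sequence of unfoldings of unbounded size. By Lemmas~\ref{lem:limit} and \ref{lem:arational} its axis would lie in $L(T)$. So it would be elliptic in $T$, contradicting arationality.
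\end{proof}

Let $G_k$ be unfoldings of a filling lamination $L$ whose sizes tend to infinity. We always pass to a subsequence in which the graphs are homeomorphic, and each natural edge either has constant length or has length tending to infinity. Edges of the second kind are called \textbf{long}. The components left after removing their interiors from $G_k$, or from $\wt G_k$, are the \textbf{nodes}. If $L$ is not pinched, the nodes are trees of bounded size. The \textbf{Whitehead graph} of such a node has a vertex for each long half-edge at the node, and two vertices are adjacent if some leaf passes through the node from one to the other.

\begin{lemma}\label{lem:connected}
Let $L$ be filling, unfoldable and not pinched. Then the Whitehead graphs of the nodes are connected. Consequently, a function on $L$ is constant if, for some $R$, it takes the same value on any two leaves sharing a segment of length $R$ in $\wt G_0$.
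\end{lemma}

\begin{proof}
If a Whitehead graph were disconnected, we could collapse the node and blow it up to an edge not crossed by $L$. This is impossible since $L$ is filling. For the second statement, take $k$ so large that all long edges are longer than $R$. The function is constant on the leaves crossing any one long edge of $\wt G_k$. By connectedness, its value is the same for all long edges at a node, and hence for all long edges.
\end{proof}

\section{Realization: Finite rank systems}\label{sec:realization}

In this section we prove Theorem~\ref{thm:A}(2), leaving the arationality of the tree to Section~\ref{sec:arational}.

\subsection{The game: Automorphisms in two alternating blocks}\label{ssec:game}

Fix $m$ with $2\le m\le n-m$, and split the basis $\cA$ into the blocks
\[
\cA^0=\{a_1,\dots,a_m\},\qquad \cA^1=\{b_1,\dots,b_{n-m}\}.
\]
Put $Z_s=\cA^0$ for even $s$ and $Z_s=\cA^1$ for odd $s$. In round $s\ge1$, Alice chooses for each $z\in Z_s$ two positive words $\alpha_z,\omega_z$ in the letters of $Z_{s-1}$. Then Bob chooses for each $z\in Z_s$ a positive word $W_z$ in the same letters. These choices define an automorphism
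\[
\theta_s(z)=\alpha_z\,z\,\omega_zW_z\quad(z\in Z_s),\qquad \theta_s(x)=x\quad(x\in Z_{s-1}).
\]
Let $\Theta_s=\theta_1\circ\dots\circ\theta_s$, with $\Theta_0$ the identity. The positive words $\Theta_s(x)$, $x\in\cA$, are the \textbf{$s$-words}. Let $X\subset\cA^\Z$ be the set of sequences that are concatenations of $s$-words for every $s$. It is a nonempty subshift.

The rose whose petals spell the $s$-words is an unfolding of the lamination defined by $X$. By uniqueness of lifts, \emph{a point of $X$ decomposes into $s$-words in only one way}. By compactness, the decomposition depends continuously on the point.

Alice wins if there is a nongeometric arational tree $T$ such that every invariant probability measure on $X$ defines a current dual to $T$.

\begin{theorem}\label{thm:game}
Alice has a winning strategy.
\end{theorem}

Suppose that Alice wins. As $T$ is free, $L(T)$ has no periodic leaf, so by Lemma~\ref{lem:arational} every nonzero dual current has support $\Lambda(T)$. Since $X$ carries an invariant measure, $\Sigma(\Lambda(T))$ lies in the union of $X$ and its image under inversion. Therefore the projective classes of ergodic currents dual to $T$ correspond bijectively to the ergodic probability measures on $X$. It is Bob's task to prescribe these measures.

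\subsection{Marking towers}

Let $(Y_j,\nu_j)$ be the spaces in Theorem~\ref{thm:A}(2). Let $S$ be the transformation of their disjoint union $Y$, and put $\nu=\sum\nu_j$. Take a sequence of families of at most $r$ disjoint towers, each tower lying in one $Y_j$, whose levels approximate all measurable sets. Pass to a subsequence and discard the towers whose measures tend to $0$. We may then assume that each family is indexed by the same set $I$, with $|I|\le r$, and that the $i$-th tower lies in $Y_{j(i)}$ and has measure bounded away from $0$. The heights tend to infinity because $\nu$ is nonatomic.

\begin{lemma}\label{lem:marks}
Fix one of these families, with bases $E_i$ and heights $h_i$, and fix $R,\eps>0$. For every sufficiently late family, with bases $E'_{i'}$ and heights $h'_{i'}$, there are sets of integers $N_{i',i}\subset[R,h'_{i'}-R)$ with the following properties.
\begin{enumerate}
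\item For fixed $i'$, the intervals $[t,t+h_i)$ with $i\in I$ and $t\in N_{i',i}$ are pairwise disjoint.
\item For fixed $i$, the union of the levels $S^tE'_{i'}$ with $i'\in I$ and $t\in N_{i',i}$ differs from $E_i$ by a set of measure less than $\eps$.
\item $|N_{i',i}|/h'_{i'}$ differs from $\nu_{j(i')}(E_i)$ by less than $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t\in[R,h'_{i'}-R)$ in $N_{i',i}$ if more than half of the level $S^tE'_{i'}$ lies in $E_i$. If $t\in N_{i',i}$ and $t'\in N_{i',l}$, then some $y\in E'_{i'}$ has both $S^ty\in E_i$ and $S^{t'}y\in E_l$. Disjointness of the old towers gives (1).

The majority rule gives a best approximation of $E_i$ by a union of levels, and the excluded top and bottom levels have total measure tending to $0$. This gives (2).

Let $U$ be the union of the levels of the $i'$-th new tower. Then $\nu(U\triangle SU)\to0$. By ergodicity every weak limit of the indicator functions of $U$ is constant on $Y_{j(i')}$, so $\nu(U\cap E_i)-\nu(U)\nu_{j(i')}(E_i)\to0$. By (2), also $\nu(U\cap E_i)-\nu(U)|N_{i',i}|/h'_{i'}\to0$. Dividing by $\nu(U)$ gives (3).
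\end{proof}

\subsection{End game: Bob's words}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Take $m=r+2$, and let Alice follow her winning strategy. In each block choose \textbf{tower letters} indexed by $I$. The remaining letters, at least two in each block, are \textbf{spacers}. Write $u_{s,i}$ for the $s$-word of the $i$-th tower letter of $Z_s$.

In round $s$, Bob produces an integer $g_s$ and a family of towers, with bases $E_{s,i}$ and heights $h_{s,i}$. He ensures that $|u_{s,i}|=h_{s,i}-g_s$, and that every integer at least $g_s$ is a sum of lengths of $s$-words of spacers in $Z_s$. We start with $g_0=0$.

He treats the spacers $z\in Z_s$ first. He lets $W_z$ be a high power of a tower letter, followed by spacers. Every large length of $\Theta_s(z)$ can be obtained in this way with only a bounded part outside the power. So he can arrange that the power fills a proportion at least $1-2^{-s}$ of $\Theta_s(z)$, and that two spacers have $s$-words of consecutive lengths. These lengths are coprime, so a suitable $g_s$ exists.

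Next he applies Lemma~\ref{lem:marks} to the towers of round $s-1$, with
\[
R=g_{s-1}+g_s+\max_i h_{s-1,i}+\max_z|\Theta_{s-1}(\alpha_zz\omega_z)|,
\]
and takes a late family as the towers of round $s$. For the $i'$-th tower letter $z\in Z_s$, he chooses $W_z$ so that $u_{s,i'}$ has length $h_{s,i'}-g_s$ and has a \textbf{marked copy} of $u_{s-1,i}$ starting at each position $t\in N_{i',i}$. Positions are numbered from $0$, and each marked copy comes from one tower letter of $W_z$. After the prescribed prefix $\Theta_{s-1}(\alpha_zz\omega_z)$, every gap has length at least $g_{s-1}$, by Lemma~\ref{lem:marks}(1) and the choice of $R$. He fills the gaps with spacers. In round $1$ there are no marks, and he uses only spacers.

Let $U_{s,i}$ be the union of the levels $S^tE_{s,i}$ with $0\le t<|u_{s,i}|$, and put $U_s=\bigcup_iU_{s,i}$. A point of such a level has \textbf{$s$-address} $(i,t)$. Fix a sequence of sets dense in the measure algebra of $Y$. By taking $\eps$ small and the family late, Bob ensures the following, the last two for $s\ge2$.
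\begin{enumerate}[label=(\alph*)]
\item We have $\nu(Y\setminus U_s)<2^{-s}$ and $|u_{s,i}|>2^s$. The first $s$ sets of the dense sequence are within $2^{-s}$ of unions of levels in $U_s$.
\item Outside a set of measure $2^{-s}$, a point with $(s-1)$-address $(i,t)$ has an $s$-address $(i',t'+t)$ with $t'\in N_{i',i}$.
\item The proportion of $u_{s,i'}$ filled by marked copies of $u_{s-1,i}$ is within $2^{-s}$ of $\nu_{j(i')}(U_{s-1,i})$.
\end{enumerate}

\emph{The isomorphism.} Let $Y^s$ be the set of points of $U_s$ that satisfy the conclusion of (b) in all later rounds. These sets increase, and $\nu(Y\setminus Y^s)\le2^{1-s}$. For $y\in Y^s$ with $s$-address $(i,t)$, place $u_{s,i}$ on $\Z$ with its position $t$ at the origin. By (b), the words placed in later rounds extend one another. They exhaust $\Z$ for almost every $y$, since the levels within a fixed distance of the ends of the towers have measure tending to $0$. Their union defines an equivariant measurable map $\pi:Y\to X$.

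For $y\in Y^s$, the word placed in round $s$ is a term of the unique decomposition of $\pi(y)$ into $s$-words. So the $s$-address agrees on $Y^s$ with a Borel function of $\pi(y)$. By (a), the preimages of Borel sets under $\pi$ form the whole measure algebra of $Y$. Hence $\pi$ is an isomorphism onto $(X,\pi_*\nu)$. The measures $\mu_j=\pi_*\nu_j$ are therefore distinct and ergodic, and $(X,\mu_j)$ is isomorphic to $Y_j$.

\emph{There are no other ergodic measures.} Fix a word $w$, and let $\fr(u)$ be the number of its occurrences in $u$ divided by $|u|$. The definition of $\pi$ and (a) give
\[
\sum_{i\in I}\nu_j(U_{s,i})\fr(u_{s,i})\longrightarrow\mu_j[w].
\]
By (c), it follows that $\fr(u_{s,i})\to\mu_{j(i)}[w]$ for each $i$. Up to a proportion tending to $0$, every $s$-word is a power of some $u_{s',i}$ with $s-2\le s'\le s$. A generic point of an ergodic measure on $X$ is a concatenation of $s$-words for all $s$. So that measure lies in the convex hull of $\mu_1,\dots,\mu_k$, and it is one of them.
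\end{proof}

\section{Arationality and Nongeometricity}\label{sec:arational}

We now prove Theorem~\ref{thm:game}. Let $R_s$ be the rose with petals of length $1$ labeled by $\cA$, marked so that the petal $x$ represents $\Theta_s(x)$. The change of marking $\rho_s:R_{s-1}\to R_s$ fixes the letters of $Z_{s-1}$, and on $Z_s$ it is given by
\[
\rho_s(z)=\alpha_z^{-1}\,z\,W_z^{-1}\omega_z^{-1}.
\]

\subsection{Alice's words}

Call the directions $a_i$ and $b_i^{-1}$ \textbf{forward}, and their inverses \textbf{backward}. Give $a_i^{\pm1}$ the \textbf{type} $i$, and $b_i^{\pm1}$ the type $\min(i,m)$. A turn is \textbf{legal} if one of its directions is forward and the other is backward, or if they have different types. In particular, all nondegenerate turns between letters of $\cA^0$ are legal.

In round $s$, Alice picks a positive word $p$ in $Z_{s-1}$ containing every letter of $Z_{s-1}$; we specify it below. She picks distinct letters $x,y\in Z_{s-1}$. For the $i$-th letter $z$ of $Z_s$, she takes a letter $x_z\in Z_{s-1}$ of the same type as $z$, and plays
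\[
\omega_z=x_z\,p\,v_i,\qquad \alpha_z=v_i^{\mathrm{rev}}\,p\,x_z,\qquad\text{where } v_i=x^{|p|+2}\,y\,x^i\,y\,x^n
\]
and $v_i^{\mathrm{rev}}$ is $v_i$ written backwards.

Whatever Bob does, $\rho_s$ takes forward letters to words in forward letters. On directions it acts by $z^{\pm1}\mapsto x_z^{\mp1}$, which preserves types. Hence $\rho_s$ takes legal paths to legal paths.

For a nontrivial finitely generated subgroup $A$, let $\Gamma_s(A)$ be the core of the corresponding cover of $R_s$. Say that round $s$ is \textbf{effective} for $A$ if $p$ is not the label of any path in $\Gamma_{s-1}(A)$.

\begin{lemma}\label{lem:effective}
If round $s$ is effective for $A$, then each endpoint of a $Z_s$-edge of $\Gamma_s(A)$ has valence $2$, meets a $Z_{s-1}$-edge, and carries a legal turn.
\end{lemma}

\begin{proof}
Let $\Delta$ consist of all vertices and all $Z_{s-1}$-edges of $\Gamma_{s-1}(A)$. Applying $\rho_s$ replaces an edge labeled $z\in Z_s$ by two \emph{hairs} whose tips are joined by a $z$-edge. Read away from $\Delta$, the hairs spell $\alpha_z^{-1}$ and $\omega_zW_z$. To fold them, complete $\Delta$ to a cover of the rose on $Z_{s-1}$ by attaching trees, and lift the hairs to this cover. Each hair leaves $\Delta$ after at most $|p|$ steps, and then moves outward in an attached tree.

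We claim that two distinct hairs separate before either of them ends. Suppose that they leave $\Delta$ along the same edge, after $t_1\ge t_2$ steps. They are then both positive or both negative. The two cases are symmetric, so assume they are positive. If $t_1>t_2$, then the first $y$ in the word $v_i$ of the first hair is at the same depth as a letter in the initial block $x^{|p|+2}$ of the word $v_{i'}$ of the second. So the hairs have separated by that depth. If $t_1=t_2$ and $i\ne i'$, they separate at the latest where $v_i$ and $v_{i'}$ first differ. If $t_1=t_2$ and $i=i'$, they spell the same word and start at the same vertex, so they are the same hair. This proves the claim.

The tips are therefore distinct vertices of valence $1$ in the union of $\Delta$ and the lifted hairs. Joining them by the $Z_s$-edges gives a folded graph, whose core is $\Gamma_s(A)$. The turns at the tips are turns of the legal words $\rho_s(z)$.
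\end{proof}

\begin{lemma}\label{lem:three}
If $A$ has rank less than $n$, then within any three consecutive rounds Alice can make all turns of some $\Gamma_s(A)$ legal.
\end{lemma}

\begin{proof}
Suppose that she cannot make round $s$ effective. Then every positive word in $Z_{s-1}$ labels a path in $\Gamma_{s-1}(A)$. The letters of $Z_{s-1}$ act on the vertex set $V$ by partial injections. Choose a positive word $w$ for which the nonempty set $Vw$ is as small as possible. Then every positive word is defined on all of $Vw$. The set of vertices reached from $Vw$ by positive words is mapped injectively into itself by each letter, so it spans a finite cover of the rose on $Z_{s-1}$. Thus $A$ contains a conjugate of a finite index subgroup of $\langle\Theta_s(Z_{s-1})\rangle$.

If the same happened in round $s+1$, then $A$ would also contain a conjugate of a finite index subgroup of $\langle\Theta_s(Z_s)\rangle$. It would span $H_1(F;\mathbb Q)$, contrary to its rank. So Alice can make one of the first two rounds effective. By Lemma~\ref{lem:effective} she can make the following round effective too, since no word of length $2$ in the block just modified labels a path. One of these two rounds has $Z_{s-1}=\cA^0$. After it, every turn is either legal by Lemma~\ref{lem:effective}, or lies between letters of $\cA^0$ and is legal for that reason.
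\end{proof}

\subsection{The limiting tree}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Alice enumerates the nontrivial subgroups of rank less than $n$ and spends three rounds on each, as in Lemma~\ref{lem:three}. Along a subsequence, $R_t/\lambda_t$ converges to a very small tree $T$.

Suppose that $g$ is represented in $R_s$ by the cyclic word $x_1\cdots x_q$. Each letter is a legal loop. So for $t\ge s$ the length of $g$ in $R_t$ is at most the sum of the lengths of its letters, with equality if the word is legal. In the limit,
\begin{equation}\label{eq:length}
\|g\|_T\le\sum_{i=1}^q\|\Theta_s(x_i)\|_T,\quad\text{with equality if the word is legal.}
\end{equation}
Each petal of $R_s$ crosses all petals of $R_{s+3}$. If some $s$-word had length $0$ in $T$, then by \eqref{eq:length} so would all $(s+3)$-words, and then so would all elements of $F$. Hence all $s$-words have positive length.

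Let $A$ be nontrivial of rank less than $n$. For some $s$ all its nontrivial elements are legal in $R_s$, so by \eqref{eq:length} their lengths in $T$ are bounded away from $0$. Thus $A$ acts freely and discretely. This applies to all cyclic subgroups and all proper free factors.

Finally, let $\mu$ be the current of an invariant measure on $X$. Subdividing the petals turns $R_t$ into an unfolding, so $\langle R_t,\mu\rangle\le\langle R_0,\mu\rangle$. The lengths of the letters of $R_0$ in $R_t$ tend to infinity, so $\lambda_t\to\infty$ and $\langle T,\mu\rangle=0$. In particular $T\in\partial CV_n$. It is free and arational, so Alice wins.
\end{proof}

\section{Upper Bound $6n-6$}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Let $G_0$ be the rose of the given basis, and let $\mu$ be a nonatomic ergodic measure on $\Sigma(L(T))$. It is supported on $\Sigma(\Lambda(T))$. By Proposition~\ref{prop:unfold}, $\Lambda(T)$ has unfoldings $G_k$ whose nodes are trees with at most $b$ edges. The minimal length $l_k$ of a long edge tends to infinity.

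Every point of $\Sigma(\Lambda(T))$ lifts uniquely to a parametrized path in $G_k$. For each oriented long edge $e$, the points whose lift begins to cross $e$ at time $0$ form the base of a tower of height $|e|$. These towers are disjoint, and there are at most $6n-6$ of them. Their complement has measure at most $b/l_k$.

The coordinates in $[-R,R]$ are constant on each level, except for the top and bottom $R$ levels of each tower. Those levels have total measure at most $2R/l_k$. So unions of levels approximate all cylinder sets, and hence all measurable sets.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

Let $h:M(T)\to M(T')$ be as in Theorem~\ref{thm:B}, and put $L=\Lambda(T)$ and $F'=F_m$. Realize $L$ in $G_0$, and $\Lambda(T')$ in a marked graph $G'$ of girth at least $3$. We will lift $h$ equivariantly, one leaf at a time.

\subsection{Closed chains of leaves}

A \textbf{lift along} a leaf $\ell\subset\wt G_0$ is a lift to $\wt G'$ of the composition $\ell\to M(T)\to M(T')\to G'$. The group $F'$ acts simply transitively on these lifts. Since transversals are totally disconnected, $h$ takes leaves homeomorphically to leaves. So each lift is a homeomorphism from $\ell$ onto a leaf of $\Lambda(T')$.

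By uniform continuity there is $R$ with the following property: if two leaves share the segment of radius $R$ about a point $p$, then their points over $p$ have images in $G'$ at distance less than $1/4$. Suppose that two leaves share a segment $J$ of length at least $2R$. Say that lifts along them \textbf{match on} $J$ if they are within $1/4$ at some point of $J$ at distance at least $R$ from its ends. Distinct preimages of a point of $G'$ are at distance at least $3$, so the lifts are then within $1/4$ at all such points. For the same reason, matching on $J$ is an equivalence relation, and each lift along one leaf matches exactly one lift along the other. We can therefore transport a lift along any chain of leaves in which consecutive leaves share such a segment.

\begin{lemma}\label{lem:chain}
Let $\ell_0,\ell_1,\dots,\ell_q=\ell_0$ be leaves of $L$ such that consecutive leaves share a ray. Then transport around this chain is trivial.
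\end{lemma}

\begin{proof}
The transported lifts have as images leaves $\ell'_0,\dots,\ell'_q$ of $\Lambda(T')$, and the last lift is $\gamma$ times the first for some $\gamma\in F'$. Consecutive leaves $\ell_i'$ share an endpoint, so they all have the same image under the map $Q$ of $T'$. Hence $\gamma$ fixes the point $Q(\ell'_0)$. As $T'$ is free, $\gamma=1$.
\end{proof}

Take unfoldings $G_k$ of $L$ as in Proposition~\ref{prop:unfold}. For a long edge $e$ of $\wt G_k$, let $\cO_e$ be the set of families of lifts, one along each leaf crossing $e$, that match on the image of $e$. For large $k$, the group $F'$ acts simply transitively on $\cO_e$. If $e$ and $e'$ are adjacent in the Whitehead graph of a node, a leaf crossing both gives an $F'$-equivariant bijection $\cO_e\to\cO_{e'}$. It does not depend on the leaf, because any two such leaves share a segment containing both edges.

\begin{lemma}\label{lem:cycles}
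For large $k$, the composition of these bijections around any cycle in a Whitehead graph is the identity.
\end{lemma}

\begin{proof}
It suffices to consider embedded cycles, and these have bounded length. If the lemma fails, then along a subsequence there are long edges $e^k_1,\dots,e^k_q$ at a node of $\wt G_k$, and leaves $\ell^k_0,\dots,\ell^k_q=\ell^k_0$ with nontrivial transport, such that $\ell^k_{i-1}$ and $\ell^k_i$ cross $e^k_i$.

The nodes have bounded size. After translating and passing to a further subsequence, the image of the node in $\wt G_0$ is constant, the images of the $e^k_i$ converge to rays, and the $\ell^k_i$ converge to leaves $\ell_i$. The $i$-th ray is shared by $\ell_{i-1}$ and $\ell_i$. Let $J_i$ be its initial segment of length $2R$. For large $k$, transport along either chain can be computed on the segments $J_i$. Moreover, $\ell^k_i$ and $\ell_i$ share a segment containing $J_i$ and $J_{i+1}$, with indices modulo $q$. By transitivity of matching, the transports around the two chains correspond to each other. This contradicts Lemma~\ref{lem:chain}.
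\end{proof}

\subsection{Constructing the isomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix a large $k$. The Whitehead graphs are connected, and the nodes and long edges of $\wt G_k$ form a tree. By Lemma~\ref{lem:cycles}, an element of one $\cO_e$ extends uniquely to a compatible choice of an element in every $\cO_e$. Such a choice selects a lift along every leaf. These lifts fit together continuously, since the leaves crossing a given long edge form an open set on which the lifts match. We obtain a continuous lift $\wt h$ of $h$ to the spaces of pointed leaves in $\wt G_0$ and $\wt G'$.

The group $F'$ acts simply transitively on the compatible choices, and this action commutes with that of $F$. Hence $\wt h$ is equivariant for a homomorphism $\phi:F\to F'$. In the same way $h^{-1}$ has a lift that is equivariant for a homomorphism $\psi:F'\to F$.

The composition of the two lifts covers the identity of $M(T)$. So it translates each leaf $\ell$ by an element $c(\ell)\in F$, where $c$ is locally constant and
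\[
c(g\ell)=\psi\phi(g)\,c(\ell)\,g^{-1}.
\]
By this formula and compactness of $M(T)$, the function $c$ has the same value on any two leaves that share a sufficiently long segment. By Lemma~\ref{lem:connected} it is constant, so $\psi\phi$ is inner. Likewise $\phi\psi$ is inner, and $\phi$ is an isomorphism.

Let $f:\wt G_0\to\wt G'$ be a continuous $\phi$-equivariant map. By compactness, $f(p)$ is at bounded distance from the base point of $\wt h(\ell,p)$. Thus $\wt h$ takes $\ell$ to $\phi(\ell)$. In particular $\phi(\Lambda(T))=\Lambda(T')$, so $\phi(L(T))=L(T')$ by Lemma~\ref{lem:arational}. Conversely, an isomorphism with this property induces a homeomorphism $M(T)\to M(T')$.
\end{proof}

\section{Uniformization}\label{sec:uniformization}

We first prove the converse of Proposition~\ref{prop:unfold}. We then show that a pinched oriented lamination can be moved to a free group of smaller rank, which gives Theorem~\ref{thm:C} by induction.

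\subsection{A criterion for arationality}

\begin{theorem}\label{thm:criterion}
A minimal filling lamination equals $\Lambda(T)$ for some arational tree $T$ if and only if it is unfoldable and not pinched.
\end{theorem}

In this subsection $L$ is minimal, filling, unfoldable and not pinched, and $G_k$ are unfoldings as in Section~\ref{ssec:unfoldings}. By Lemma~\ref{lem:limit} there is a very small tree $T$ with $L\subset L(T)$.

\begin{lemma}\label{lem:index}
No finitely generated subgroup of infinite index has an endpoint of a leaf of $L$ in its boundary. Moreover, $T$ has dense orbits.
\end{lemma}

\begin{proof}
Such a subgroup would carry a leaf of $L$, obtained as a limit of translates. By M.~Hall's theorem, this leaf would miss an edge in some finite regular cover of $G_0$, say with group $F'$. The leaves missing this edge contain a minimal closed $F'$-invariant set $K$, and $K\neq L$. The finitely many $F$-translates of $K$ partition $L$, so $K$ is open and closed. By compactness, two leaves sharing a long enough segment lie both in $K$ or both outside it. This contradicts Lemma~\ref{lem:connected}.

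If $T$ did not have dense orbits, $L$ would lie in the dual lamination of a very small simplicial tree. Its leaves would be carried by vertex groups, which are finitely generated and of infinite index.
\end{proof}

For free indecomposable trees the next statement follows from \cite{CHR}, but we do not yet know that $T$ is of this kind.

\begin{lemma}\label{lem:ends}
Let $\ell\in L(T)$, and let $P$ be the stabilizer of $Q(\ell)$. Each endpoint of $\ell$ either lies in $\partial P$ or is an endpoint of a leaf of $L$.
\end{lemma}

\begin{proof}
By continuity and equivariance of $Q$, there are $\eps_k\to0$ such that any two leaves of $L$ crossing the same long edge of $\wt G_k$ have $Q$-images within $\eps_k$. Since Whitehead graphs are connected, any two leaves of $L$ meeting the same node have $Q$-images within $6n\eps_k$. Define an equivariant map $f_k:\wt G_k\to\ov T$ by sending each node to the $Q$-image of a leaf of $L$ meeting it, and extending linearly. Then $\vol(f_k)\to0$.

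Let $p$ be a point of $\ell$ in $\wt G_0$. It is the image of a point $p_k$ on the realization of $\ell$ in $\wt G_k$. As $L$ is filling, some $\ell_k\in L$ passes through $p_k$, and hence through $p$. By Lemma~\ref{lem:dense}(iii), both $Q(\ell)$ and $Q(\ell_k)$ are within $C\vol(f_k)$ of $f_k(p_k)$. Taking a limit, we find a leaf of $L$ that passes through $p$ and has image exactly $Q(\ell)$.

Now let $p$ tend to an endpoint $\xi\notin\partial P$ of $\ell$. We obtain endpoints $\xi_i$ of leaves of $L$ with $\xi_i\to\xi$ and $Q(\xi_i)=Q(\ell)$. By Lemmas~\ref{lem:index} and \ref{lem:dense}(iv), they lie in finitely many $P$-orbits in $\partial F\setminus\partial P$. The action of $P$ on this set is properly discontinuous, so $\xi_i=\xi$ for large $i$.
\end{proof}

\begin{lemma}\label{lem:accumulate}
If $0<\|g_i\|_T\to0$, then a subsequence of the $g_i$ accumulates on $L$.
\end{lemma}

\begin{proof}
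Along a subsequence, the orbits of the axes converge to a lamination $L'\subset L(T)$. If a leaf of $L'$ shares an endpoint with a leaf of $L$, then $L\subset L'$ by minimality, and we are done. Otherwise, by Lemma~\ref{lem:ends}, each leaf of $L'$ lies in the minimal subtree in $\wt G_0$ of some point stabilizer of $T$.

These stabilizers are finitely generated, fall into finitely many conjugacy classes, and intersect pairwise trivially. So the subtrees of distinct points overlap in sets of diameter at most some $D$. For large $i$, each edge path of length $D+2$ in the axis of $g_i$ lies in one of the subtrees, and consecutive paths lie in the same one. Then $g_i$ fixes the corresponding point of $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
One direction is Proposition~\ref{prop:unfold}. For the other it suffices to show that $T$ is arational, since $L$ is an uncountable minimal sublamination of $L(T)$.

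Let $A$ be a proper free factor. Elements of $A$ cannot accumulate on $L$. By Lemma~\ref{lem:accumulate}, the positive translation lengths in $A$ are bounded away from $0$. By Levitt's decomposition and Lemma~\ref{lem:short}, the minimal $A$-subtree of $T$ is therefore simplicial, possibly a point. Its edge stabilizers are trivial, so its vertex stabilizers are free factors.

Hence, if $T$ is not arational, some primitive element $a$ is elliptic. Lemma~\ref{lem:short} gives elements $g_i$ with $0<\|g_i\|_T\to0$ such that each $\{a,g_i\}$ is part of a basis. By Lemmas~\ref{lem:accumulate} and \ref{lem:primitive}, $L$ is pinched. This is a contradiction.
\end{proof}

\subsection{Lowering the rank}

Two orbits are \textbf{doubly asymptotic} if they are asymptotic in each time direction, after reparametrization.

\begin{proposition}\label{prop:collapse}
Let $L$ be minimal, filling, oriented and pinched. There is a minimal oriented unfoldable lamination $\ov L$ in a free group of smaller rank, and a continuous finite-to-one surjection $M(L)\to M(\ov L)$. This map is injective on each orbit and outside finitely many orbits. Distinct orbits with the same image are doubly asymptotic.
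\end{proposition}

\begin{proof}
Factor the unfoldings of bounded girth into folds. The intermediate graphs are covered by leaves, so they are unfoldings too. By K\"onig's lemma, we obtain a sequence of unfoldings $\cdots\to G_2\to G_1\to G_0$ of unbounded size, together with essential closed edge paths $a_k$ in $G_k$ such that $a_{k+1}$ maps to $a_k$. Pass to a subsequence as in Section~\ref{ssec:unfoldings}. We may assume that $a_k$ always meets the same node, and that this node contains a circle.

Choose $R$ such that the $R$-neighborhood $C_k$ of $a_k$ contains this node in its interior. Then $C_{k+1}$ maps into $C_k$. For large $k$, the subgraph $C_k$ consists of the node and bounded initial segments of the long edges at it. The groups $\pi_1(C_k)$ are nested free factors of the same rank, so they are equal. Since $L$ is oriented, a long enough path in $G_0$ is not crossed in both directions by positively oriented leaves. Discard finitely many terms and renumber, changing $G_0$, so that all this holds from $k=0$ on and each long edge is crossed in only one direction.

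Let $D_k$ be the component of the preimage of $C_0$ in $G_k$ that contains $C_k$. It has the same fundamental group as $C_k$. The other components are trees, because a reduced loop conjugate into $\pi_1(C_k)$ lies in $C_k$. Let $\ov G_k$ be obtained by collapsing each component to a point. Then $\ov G_k\to\ov G_0$ is a simplicial homotopy equivalence of graphs of rank less than $n$.

Passages of leaves through $C_0$ have length at most some $b$, since $L$ is filling. A leaf cannot leave $C_0$ along the half-edge by which it entered, by the choice of orientations. So leaves project to bi-infinite reduced paths in $\ov G_0$. The projections form a closed, minimal, oriented set $\ov L$, of which the $\ov G_k$ are unfoldings of unbounded size. Cutting leaves at the midpoints of the edges outside $C_0$ and reparametrizing gives a continuous surjection $M(L)\to M(\ov L)$.

It remains to study its fibers. The subgraph $D_k$ extends at most $b$ into each long edge. So the distance between successive passages of a leaf through $D_k$ tends to infinity with $k$. Take two distinct leaves, based at an edge outside $C_0$, with the same based projection to $\ov G_0$. By uniqueness of lifts they have the same projection to $\ov G_k$. Passages through trees are determined by their ends, so the two leaves can differ only in passages through $D_k$. Letting $k\to\infty$, we see that they differ in exactly one passage through $C_0$, and that this passage lifts to $D_k$ for all $k$. In particular they are doubly asymptotic.

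A leaf based at such a passage is determined, to a distance tending to infinity with $k$, by a path of length at most $b$ in $C_0$ and two long half-edges of $G_k$. The number of these data is bounded independently of $k$, so there are only finitely many such based leaves. Thus the map is finite-to-one, and injective outside finitely many orbits. It follows that $\ov L$ is uncountable. Hence $\ov G_0$ has rank at least $2$ and $\ov L$ has no periodic leaf, so the map is injective on each orbit.
\end{proof}

\subsection{From flows to laminations}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We first show that $M\cong M(L)$ for a minimal oriented unfoldable lamination $L$. In case (b), let $L$ be the lamination defined by $X$. The roses that spell the given bases are unfoldings of unbounded size.

In case (a), let $S$ be the homeomorphism of $X$, and take a refining sequence of partitions of $X$ into open and closed sets with mesh tending to $0$. Let $\Gamma_j$ be the directed graph whose vertices are the atoms of the $j$-th partition, with an edge from $E$ to $E'$ when $SE$ meets $E'$. Then $M=\varprojlim\Gamma_j$. Two inverse sequences of finite pointed polyhedra with homeomorphic limits have pro-isomorphic fundamental groups \cite{MS}. So, after passing to a subsequence, the bonding maps restrict to isomorphisms $H_{j+1}\to H_j$, where $H_j$ is the image of $\pi_1(\Gamma_{j+1})$ in $\pi_1(\Gamma_j)$.

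Let $G_j$ be the image of $\Gamma_{j+1}$ in the cover of $\Gamma_j$ corresponding to $H_j$. It is a finite strongly connected directed graph with fundamental group $H_j$. The compositions $G_{j+1}\to\Gamma_{j+1}\to G_j$ are simplicial homotopy equivalences, and $M=\varprojlim G_j$. The orbits project to directed paths in $G_0$, which form a minimal oriented lamination $L$. The $G_j$ are unfoldings of $L$ of unbounded size. By uniqueness of lifts, the path of an orbit in $G_0$ determines its path in every $G_j$. Hence $M\cong M(L)$, and in particular $G_0$ has rank at least $2$.

We now induct on the rank. Suppose that $L$ is not filling. Let $A$ be a free factor of least rank carrying a leaf, and let $L_A$ be the set of leaves it carries. Since $L$ is minimal and $A$ is malnormal, $M(L_A)\cong M(L)$. The lamination $L_A$ is minimal, oriented and filling in $A$. The cores of the $A$-covers of unfoldings of $L$ are unfoldings of $L_A$ of no smaller size, so the inductive hypothesis applies.

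If $L$ is filling and not pinched, then $L=\Lambda(T)$ for an arational tree $T$, by Theorem~\ref{thm:criterion}. If $L$ is filling and pinched, compose the map of Proposition~\ref{prop:collapse} with the map given by induction for $\ov L$. When $M$ has no pair of distinct doubly asymptotic orbits, each of these maps in turn is a homeomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} T.~Adams, S.~Ferenczi and K.~Petersen. Constructive symbolic presentations of rank one measure-preserving systems. \emph{Colloq. Math.} 150 (2017).

\bibitem{BD} M.~Barge and B.~Diamond. A complete invariant for the topology of one-dimensional substitution tiling spaces. \emph{Ergodic Theory Dynam. Systems} 21 (2001).

\bibitem{BW} M.~Barge and R.~F.~Williams. Classification of Denjoy continua. \emph{Topology Appl.} 106 (2000).

\bibitem{BDD} V.~Berth\'e, C.~De~Felice, F.~Dolce, J.~Leroy, D.~Perrin, C.~Reutenauer and G.~Rindone. Acyclic, connected and tree sets. \emph{Monatsh. Math.} 176 (2015).

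\bibitem{BFK} M.~Bestvina, E.~Field and S.~Kwak. Nonunique ergodicity on the boundary of Outer space. arXiv:2409.15591.

\bibitem{BR} M.~Bestvina and P.~Reynolds. The boundary of the complex of free factors. \emph{Duke Math. J.} 164 (2015).

\bibitem{ClH} A.~Clark and J.~Hunton. Tiling spaces, codimension one attractors and shape. \emph{New York J. Math.} 18 (2012).

\bibitem{CH1} T.~Coulbois and A.~Hilion. Rips induction: index of the dual lamination of an $\R$-tree. \emph{Groups Geom. Dyn.} 8 (2014).

\bibitem{CH2} T.~Coulbois and A.~Hilion. Ergodic currents dual to a real tree. \emph{Ergodic Theory Dynam. Systems} 36 (2016).

\bibitem{CHL} T.~Coulbois, A.~Hilion and M.~Lustig. $\R$-trees and laminations for free groups II: the dual lamination of an $\R$-tree. \emph{J. Lond. Math. Soc.} 78 (2008).

\bibitem{CHR} T.~Coulbois, A.~Hilion and P.~Reynolds. Indecomposable $F_N$-trees and minimal laminations. \emph{Groups Geom. Dyn.} 9 (2015).

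\bibitem{dJ} A.~del~Junco. Transformations with discrete spectrum are stacking transformations. \emph{Canad. J. Math.} 28 (1976).

\bibitem{Fer} S.~Ferenczi. Systems of finite rank. \emph{Colloq. Math.} 73 (1997).

\bibitem{GL} D.~Gaboriau and G.~Levitt. The rank of actions on $\R$-trees. \emph{Ann. Sci. \'Ecole Norm. Sup.} 28 (1995).

\bibitem{Ham} U.~Hamenst\"adt. The boundary of the free splitting graph and the free factor graph. arXiv:1211.1630.

\bibitem{HW} M.~Heusener and R.~Weidmann. A remark on Whitehead's cut-vertex lemma. \emph{J. Group Theory} 22 (2019).

\bibitem{Hor} C.~Horbez. The boundary of the outer space of a free product. \emph{Israel J. Math.} 221 (2017).

\bibitem{KL1} I.~Kapovich and M.~Lustig. Geometric intersection number and analogues of the curve complex for free groups. \emph{Geom. Topol.} 13 (2009).

\bibitem{KL2} I.~Kapovich and M.~Lustig. Intersection form, laminations and currents on free groups. \emph{Geom. Funct. Anal.} 19 (2010).

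\bibitem{Kat} A.~Katok. Interval exchange transformations and some special flows are not mixing. \emph{Israel J. Math.} 35 (1980).

\bibitem{Lev} G.~Levitt. Graphs of actions on $\R$-trees. \emph{Comment. Math. Helv.} 69 (1994).

\bibitem{LL} G.~Levitt and M.~Lustig. Irreducible automorphisms of $F_n$ have north-south dynamics on compactified outer space. \emph{J. Inst. Math. Jussieu} 2 (2003).

\bibitem{MS} S.~Marde\v{s}i\'c and J.~Segal. \emph{Shape theory}. North-Holland, 1982.

\bibitem{NPR} H.~Namazi, A.~Pettet and P.~Reynolds. Ergodic decompositions for folding and unfolding paths in Outer space. arXiv:1410.8870.

\bibitem{Orn} D.~Ornstein. On the root problem in ergodic theory. In \emph{Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability}, vol.~II, 1972.

\bibitem{Pen} R.~Penner. A construction of pseudo-Anosov homeomorphisms. \emph{Trans. Amer. Math. Soc.} 310 (1988).

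\bibitem{Rey} P.~Reynolds. Reducing systems for very small trees. arXiv:1211.3378.

\bibitem{Sta} J.~Stallings. Topology of finite graphs. \emph{Invent. Math.} 71 (1983).

\end{thebibliography}

\end{document}
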